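\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\sdepth}{sdepth}
\DeclareMathOperator{\spd}{spd}
\DeclareMathOperator{\sdmin}{sdmin}
\DeclareMathOperator{\sdstab}{sdstab}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\relint}{relint}

\begin{document}

\title[Stanley depth functions of symbolic powers]{Stanley depth functions of symbolic powers of squarefree monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a squarefree monomial ideal of $S=\KK[x_1,\dots,x_n]$. Seyed Fakhari proved that the sequences $\sdepth(I^{(k)})$ and $\sdepth(S/I^{(k)})$ converge, by showing that the $k$-th term is at most the $t$-th term whenever $i(t-1)+1\le k\le it$ for some $i\geq 1$. We prove that there is no other restriction. Up to an additive constant, every function satisfying these inequalities is the Stanley depth function of the symbolic powers of a squarefree monomial ideal, and also of the corresponding quotients. In particular, if the limit is first attained at the exponent $t$, then the optimal bound for the index of sdepth stability is $(t-1)^2+1$. We also show that the largest index of sdepth stability in $n$ variables is $n^{n/2}$, up to a factor exponential in $n$.
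\end{abstract}

\maketitle

\section{Introduction}

Let $S=\KK[x_1,\dots,x_n]$ be a polynomial ring over an arbitrary field, and let $I\subset S$ be a nonzero proper squarefree monomial ideal, with symbolic powers $I^{(k)}$. Hoa, Kimura, Terai and Trung \cite{hktt} showed that $\depth(S/I^{(k)})=n-\ell_s(I)$ for $k\gg0$, where $\ell_s(I)$ is the symbolic analytic spread, and they gave an explicit threshold. For $t\ge1$ set
$$E(t)=\bigcup_{i\ge1}\{k\in\NN : i(t-1)+1\le k\le it\}.$$
The inequality $\depth(S/I^{(k)})\le\depth(S/I^{(t)})$ for $k\in E(t)$ was found by Monta\~no and N\'u\~nez-Betancourt \cite{mn} and by Nguyen and Trung \cite{nt}. The latter authors, whose notation $E(t)$ we use, also proved that this range of exponents cannot be enlarged.

Seyed Fakhari \cite{sf} proved the same inequalities for the Stanley depth of $I^{(k)}$ and of $S/I^{(k)}$. His main theorem \cite[Theorem 4.4]{sf} deduces that both sequences converge to their minimum. Let $\sdmin_s(I)$ be the first exponent at which $\sdepth(I^{(k)})$ equals its limit, and let $\sdstab_s(I)$ be the first exponent from which it is constant. Define $\sdmin_s(S/I)$ and $\sdstab_s(S/I)$ in the same way. By \cite[Corollary 4.5]{sf}, in both cases
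$$\sdstab_s\le\max\{1,\ \sdmin_s^2-\sdmin_s\}.$$
See \cite{sf2} for a survey. For the depth of ordinary powers, every convergent nonnegative function is known to occur \cite{hntt}. This suggests the following question.

\begin{ques}
Which numerical functions occur as $k\mapsto\sdepth(I^{(k)})$ or as $k\mapsto\sdepth(S/I^{(k)})$? How late can they become constant?
\end{ques}

Our main result, Theorem \ref{main}, answers the first part up to an additive constant. If $f$ is any nonnegative integer function with
$$f(k)\le f(t)\qquad\text{for all $t\ge1$ and $k\in E(t)$},$$
then for every large $c$ there is a squarefree monomial ideal $I$ such that
$$\sdepth(S/I^{(k)})=\sdepth(I^{(k)})-1=f(k)+c\qquad\text{for all }k\ge1.$$
Thus the inequalities of \cite{sf} characterize both Stanley depth functions. In Corollary \ref{pairs} we list all possible pairs $(\sdmin_s,\sdstab_s)$. It follows that
$$\sdstab_s\le(\sdmin_s-1)^2+1,$$
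and that this bound is attained for every value of $\sdmin_s$, for ideals and for quotients alike.

The difficulty is to compute Stanley depth exactly for small exponents, where it often differs from depth. Our tool is Proposition \ref{euler}. It combines the pigeonhole principle with an Euler characteristic argument, and it applies to ideals and quotients at the same time.

We then bound the indices in terms of $n$ alone. In Theorem \ref{index} we prove that the maximum of each of the four indices, over all squarefree monomial ideals in $n$ variables, lies between $C^{-n}n^{n/2}$ and $C^nn^{n/2}$ for an absolute constant $C$. On the way we prove an effective form of the equalities $\lim\sdepth(S/I^{(k)})=\lim\sdepth(I^{(k)})-1=n-\ell_s(I)$. The lower bound uses the threshold functions of H\aa stad \cite{ha} and Alon and V\~u \cite{av}. We do not determine the best constants $c$ and $C$.

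\section{Preliminaries}

In this section we fix notation and state the results that we quote. We write $\NN=\{0,1,\dots\}$ and $[n]=\{1,\dots,n\}$, and we identify variables with their indices. For $a\in\RR^n$ and $C\subseteq[n]$, let $a(C)=\sum_{i\in C}a_i$.

For a monomial ideal $J$, let $U(J)\subseteq\NN^n$ be the set of exponents of its monomials. A nonempty family $\mathcal C$ of nonempty subsets of $[n]$ defines the squarefree monomial ideal $I=\bigcap_{C\in\mathcal C}(x_i:i\in C)$, and
$$U(I^{(k)})=\{a\in\NN^n: a(C)\ge k\text{ for all }C\in\mathcal C\}.$$
Non-minimal members of $\mathcal C$ are allowed, as they change neither side.

An \emph{orthant} is a set of the form
$$O(u,Z)=\{a\in\NN^n: a_i\ge u_i\text{ for }i\in Z,\ a_i=u_i\text{ for }i\notin Z\}$$
with $u\in\NN^n$. Its \emph{codimension} is $n-|Z|$. A \emph{decomposition of codimension at most $q$} of a set is a finite partition into orthants of codimension at most $q$. Stanley decompositions of $J$ and of $S/J$ are the same as decompositions of $U(J)$ and of $\NN^n\setminus U(J)$. We write $\spd=n-\sdepth$. Thus $\spd(J)$ and $\spd(S/J)$ are the least $q$ for which these sets have a decomposition of codimension at most $q$. Adjoining a variable to $S$ raises both Stanley depths by one \cite[Lemma 3.6]{hvz}.

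\begin{thm}[{\cite[Theorem 4.2]{sf}}]\label{mono}
If $I$ is a squarefree monomial ideal and $k\in E(t)$, then
$$\sdepth(I^{(k)})\le\sdepth(I^{(t)})\quad\text{and}\quad\sdepth(S/I^{(k)})\le\sdepth(S/I^{(t)}).$$
\end{thm}

The following facts are immediate from the definition of $E(t)$. Its least element is $t$, and it contains every $k\ge(t-1)^2+1$. If $t\ge3$, it does not contain $(t-1)^2$. If $k\in E(t)$, then $E(k)\subseteq E(t)$.

For a polyhedron $P$, let $\lambda(P)$ be the largest dimension of a bounded face. The \emph{symbolic polyhedron} of $I$ is
$$P(I)=\{a\in\RR^n_{\ge0}:a(C)\ge1\text{ for all }C\in\mathcal C\}.$$
H\`a and Nguyen \cite{hn}, extending a theorem of Bivi\`a-Ausina, proved that $\ell_s(I)=\lambda(P(I))+1$.

A \emph{threshold function} on $[N]$ is a family $\mathcal A$ of subsets of $[N]$ for which some $\alpha\in\RR^N$ satisfies $\alpha(A)>\alpha(A')$ whenever $A\in\mathcal A$ and $A'\notin\mathcal A$. We say that $\alpha$ \emph{realizes} $\mathcal A$.

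\begin{thm}[\cite{av}; \cite{ha} for $N$ a power of two]\label{av}
There is a constant $C_0$ such that for every large $N$ there is a threshold function on $[N]$ for which every integer realization has an entry of absolute value at least $C_0^{-N}N^{N/2}$.
\end{thm}

\section{Stanley depth functions of symbolic powers}

In this section we prove the characterization. We begin with a method for bounding $\spd$ from below. As in \cite{hvz}, we work with partitions into intervals $[R,G]=\{T:R\subseteq T\subseteq G\}$.

Let $\mathcal X$ be a family of subsets of a finite set $\Omega$, and let $L\subseteq\Omega$. A \emph{$(q,L)$-partition} of $\mathcal X$ is a partition into intervals $[R,G]$, each of which satisfies $|R|\le q$ or $(G\setminus R)\cap L\ne\emptyset$.

\begin{lem}\label{reduce}
Let $W\subseteq\Omega\setminus L$ and $\Omega'=\Omega\setminus W$, and assume that $|W|>2^{2\cdot4^{|\Omega'|}}$. If $\mathcal X$ has a $(q,L)$-partition, then there are distinct $w,w'\in W$ such that
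$$\mathcal X'=\{T\subseteq\Omega'\cup\{w'\}:T\cup\{w\}\in\mathcal X\}$$
has a $(q-1,L\cup\{w'\})$-partition.
\end{lem}

\begin{proof}
Let $\mathcal P$ be the given partition. For $w\in W$ set
\begin{align*}
\mathcal A(w)&=\{R\subseteq\Omega':[R,G]\in\mathcal P\text{ for some $G$ containing }w\},\\
\mathcal B(w)&=\{(R,G\cap\Omega'):R\subseteq\Omega',\ [R\cup\{w\},G]\in\mathcal P\}.
\end{align*}
By the pigeonhole principle there are $w\ne w'$ with $\mathcal A(w)=\mathcal A(w')$ and $\mathcal B(w)=\mathcal B(w')$.

Each $[R,G]\in\mathcal P$ with $R\cap W\subseteq\{w,w'\}$ and $w\in G$ induces the interval $[R\setminus\{w\},G\cap(\Omega'\cup\{w'\})]$. The induced intervals partition $\mathcal X'$. There are three cases.

If $w\in R$, then the lower end loses one element and $(G\setminus R)\cap L$ is unchanged. So the induced interval is of the required kind.

If $R\subseteq\Omega'$, then $R\in\mathcal A(w)=\mathcal A(w')$. An interval of $\mathcal P$ is determined by its lower end, so $w'\in G\setminus R$. Again the induced interval is of the required kind.

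Finally, suppose that $R=R_0\cup\{w'\}$ with $R_0\subseteq\Omega'$. Put $G'=G\cap\Omega'$. Since $\mathcal B(w)=\mathcal B(w')$, there is $[R_0\cup\{w\},G_0]\in\mathcal P$ with $G_0\cap\Omega'=G'$. The set $R_0\cup\{w,w'\}$ lies in $[R,G]$, so $w'\notin G_0$. These two members of $\mathcal P$ induce $[R_0\cup\{w'\},G'\cup\{w'\}]$ and $[R_0,G']$. We replace them by their union $[R_0,G'\cup\{w'\}]$, which is of the required kind. Different intervals in this case have different $R_0$, so the replacements do not interfere with each other.
\end{proof}

For $a,b\in\NN^n$ and $T\subseteq[n]$, let $a^T$ be the vector that agrees with $b$ on $T$ and with $a$ elsewhere. For a family $\mathcal Y$ of sets, let $\chi(\mathcal Y)=\sum_{T\in\mathcal Y}(-1)^{|T|}$.

\begin{prop}\label{euler}
For all $l,m\geq0$ there is an integer $M=M(l,m)$ with the following property. Let $L_0,W_1,\dots,W_m$ be disjoint subsets of $[n]$ with $|L_0|=l$ and $|W_i|\ge M$. Let $a,b\in\NN^n$ satisfy $b_j<a_j$ for all $j$ in these sets. Suppose that $X\subseteq\NN^n$ has a decomposition of codimension at most $q$. Then there are distinct $w_i,w_i'\in W_i$, for $1\le i\le m$, such that the family
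$$\mathcal Y=\big\{T\subseteq L_0\cup\{w_1',\dots,w_m'\}:a^{T\cup\{w_1,\dots,w_m\}}\in X\big\}$$
has a subfamily $\mathcal R$ with $\chi(\mathcal R)=\chi(\mathcal Y)$ and $|R|\le q-m$ for all $R\in\mathcal R$.
\end{prop}

\begin{proof}
Choose integers $M_1,\dots,M_m$ successively so that $M_i>2^{2\cdot4^{s_i}}$, where $s_i=l+m+M_1+\dots+M_{i-1}$. Let $M$ be at least their maximum, and shrink $W_i$ to size $M_i$. Put $\Omega=L_0\cup W_1\cup\dots\cup W_m$ and $\mathcal X=\{T\subseteq\Omega:a^T\in X\}$.

For an orthant $O(u,Z)$, the family $\{T\subseteq\Omega:a^T\in O(u,Z)\}$ is empty or an interval $[R,G]$. If $j\in R$, then the orthant allows the value $b_j$ but not the larger value $a_j$, so $j\notin Z$. Hence $\mathcal X$ has a $(q,L_0)$-partition.

Apply Lemma \ref{reduce} to $W_m,W_{m-1},\dots,W_1$ in this order. We obtain a $(q-m,L)$-partition of $\mathcal Y$, where $L$ is now the whole ground set. An interval with more than one member contributes zero to $\chi$. An interval $[R,R]$ satisfies $|R|\le q-m$. Let $\mathcal R$ consist of these sets $R$.
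\end{proof}

The next lemma supplies the decompositions that bound $\spd$ from above. For a finite ordered set $W$ we list the entries of a vector in $\NN^W$ increasingly, breaking ties by the order of $W$. Let
$$Q_e(W)=\{a\in\NN^W:a_w+a_{w'}\ge e\text{ for all }w\ne w'\}.$$

\begin{lem}\label{block}
Let $e,j\ge1$.
\begin{itemize}
\item[(i)] The set $\NN^W$ has a decomposition of codimension at most $j$ such that, on each part, the positions and values of those of the first $j$ entries that are less than $e$ are constant.
\item[(ii)] The set $Q_e(W)$ has a decomposition of codimension at most $1$ such that $\min\{e,\min_wa_w\}$ is constant on each part. The complement of $Q_e(W)$ has a decomposition of codimension at most $2$.
\end{itemize}
\end{lem}

\begin{proof}
There are finitely many ways to prescribe the positions and values in (i). Each of them fixes at most $j$ coordinates and imposes only a lower bound on every other coordinate. This proves (i).

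For (ii), take $j=1$. The part on which all entries are at least $e$ lies in $Q_e(W)$. On a part with minimum $\alpha<e$, membership in $Q_e(W)$ means that all other entries are at least $e-\alpha$. Indeed, these entries are then at least $\max\{\alpha,e-\alpha\}\ge e/2$. For the complement, take $j=2$ and note that membership in $Q_e(W)$ is constant on each part.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
For a function $f:\{1,2,\dots\}\to\NN$ the following are equivalent.
\begin{itemize}
\item[(i)] $f(k)\le f(t)$ for all $t\ge1$ and $k\in E(t)$.
\item[(ii)] There are a squarefree monomial ideal $I$ in a polynomial ring $S$ over $\KK$ and an integer $c$ with $\sdepth(I^{(k)})=f(k)+c$ for all $k\ge1$.
\item[(iii)] There are such $I$ and $c$ with $\sdepth(S/I^{(k)})=f(k)+c$ for all $k\ge1$.
\item[(iv)] For every sufficiently large $c$ there is such an $I$ with
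$$\sdepth(S/I^{(k)})=\sdepth(I^{(k)})-1=f(k)+c\quad\text{for all }k\ge1.$$
\end{itemize}
\end{thm}

\begin{proof}
Clearly (iv) implies (ii) and (iii), and each of these implies (i) by Theorem \ref{mono}.

Assume (i) and set $g=f(1)-f$. Then $g\ge0$, and $g(t)\le g(k)$ for $k\in E(t)$. Let $g$ attain its maximum at $t^*$. Put $D=g(t^*)+1$ and $t_0=(t^*-1)^2+1$, so that $t^*\le t_0$. We construct an ideal $I$ and an integer $B$ with
\begin{equation}\label{goal}
\spd(I^{(k)})=B+g(k),\qquad\spd(S/I^{(k)})=B+g(k)+1\qquad(k\ge1).
\end{equation}
This gives (iv) for one value of $c$. Adjoining variables gives all larger values.

\medskip\noindent{\bf Step 1: the construction.}
A \emph{block} is a set of $M$ variables, where $M$ is chosen below. For each $t\in[t_0]$ we build a \emph{unit}, and different units have disjoint variables. A unit has \emph{control variables}, some \emph{hard sets} of control variables, and several \emph{classes}. Each class has a family of \emph{keys}, which are also sets of control variables. A \emph{transversal} of some blocks contains exactly one variable from each of them.
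\begin{itemize}
\item Unit $1$ has two control blocks. It has one class, whose keys are the transversals of these two blocks. Put $N_1=2$.
\item Unit $2$ has one control block $V'$ and three further control variables $y_1,y_2,y_3$. The pairs $\{y_i,y_j\}$ with $i\ne j$ are hard. There are three classes. The keys of class $i$ are the sets $\{v,y_j\}$ with $v\in V'$ and $j\ne i$. Put $N_2=3$.
\item Unit $t\ge3$ has $2t-1$ control blocks. The transversals of any $t$ of them are hard. There is one class for each choice of $t-1$ control blocks, and its keys are the transversals of those blocks. Put $N_t=2t-1$.
\end{itemize}
In addition, every two-element subset of a control block is hard. Note that every hard set and every key has at least two elements.

Choose $B\ge2\sum_tN_t$ so large that, for each $t$, the number $B-N_t$ is at least $D$ times the number of classes of unit $t$. Give unit $t$ another
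$$m_t=B+g(t)-N_t$$
blocks, called \emph{switches}. Distribute them among its classes, with at least $D$ in each class. The number of blocks does not depend on $M$. We may therefore choose $M\ge2$ so large that Proposition \ref{euler} applies to the blocks of each unit, with $l=3$ for unit $2$ and $l=0$ otherwise.

Let $I$ be defined by the family $\mathcal C$ consisting of
\begin{itemize}
\item[(a)] all hard sets;
\item[(b)] all pairs of control variables from two different units;
\item[(c)] all sets $K\cup\{w,w'\}$, where $w\ne w'$ lie in the same switch and $K$ is a key of the class of that switch.
\end{itemize}

\medskip\noindent{\bf Step 2: the upper bounds in (\ref{goal}).}
Fix $k\ge1$. Let $V$ be the set of all control variables. Let $\Gamma$ be the set of $z\in\NN^V$ with $z(C)\ge k$ for all $C$ of types (a) and (b). The \emph{level} of a class at $z$, and of each switch in that class, is
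$$e=\max\{0,\ k-\min_Kz(K)\},$$
where $K$ runs over the keys of the class. A vector lies in $U(I^{(k)})$ if and only if its control part $z$ lies in $\Gamma$ and its restriction to each switch $W$ lies in $Q_e(W)$, where $e$ is the level of $W$ at $z$.

We first show that
\begin{equation}\label{key}
\text{if $z\in\Gamma$ and all classes of unit $t$ have positive level, then $k\in E(t)$.}
\end{equation}
For $t=1$ there is nothing to prove. For $t=2$ we must exclude $k=1$. If $k=1$, then at most one of $y_1,y_2,y_3$ has value zero. So there is an $i$ such that $y_j$ has positive value for both $j\ne i$, and class $i$ has level zero. For $t\ge3$, let $\alpha_1\le\dots\le\alpha_{2t-1}$ be the minima of $z$ on the control blocks of unit $t$. Then
$$(t-1)\alpha_t\le\alpha_{t+1}+\dots+\alpha_{2t-1}\le k-1,\qquad k\le\alpha_1+\dots+\alpha_t\le t\alpha_t,$$
so $k\in E(t)$. This proves (\ref{key}).

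Next we decompose $\Gamma$. Let $\Gamma_0$ be the set of vectors in $\NN^V$ with all entries at least $k/2$. It is an orthant of codimension zero, it lies in $\Gamma$, and all levels vanish on it.

Let $\Gamma_t$ be the set of $z\in\Gamma$ whose minimum $\mu$ on the control variables of unit $t$ is less than $k/2$. By (b), all control variables of the other units then have value at least $k-\mu>k/2$. Conversely, this lower bound implies all conditions (a) and (b) that involve other units. It also makes all levels in other units vanish. In particular, $\Gamma$ is the disjoint union of $\Gamma_0,\Gamma_1,\dots,\Gamma_{t_0}$.

Apply Lemma \ref{block}(ii) with $e=k$ to each control block of unit $t$. If $t=2$, also apply Lemma \ref{block}(i) with $e=k$ and $j=2$ to $\{y_1,y_2,y_3\}$. A product of parts has codimension at most $N_t$. On such a product, $\min\{k,\mu\}$, the validity of the hard conditions of unit $t$, and the levels of unit $t$ are all constant. Keep the products on which $\mu<k/2$ and the hard conditions hold, and impose the lower bound $k-\mu$ on the other control variables. This gives a decomposition of $\Gamma_t$ of codimension at most $N_t$, with all levels constant on each part.

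Let $O$ be a part of the resulting decomposition of $\Gamma$, and let $d$ be the number of switches with positive level on $O$. We claim that
$$\operatorname{codim}O+d\le B+g(k).$$
This is clear for $O=\Gamma_0$. Let $O\subseteq\Gamma_t$. If $k\in E(t)$, the left side is at most $N_t+m_t=B+g(t)\le B+g(k)$. If $k\notin E(t)$, then (\ref{key}) gives $d\le m_t-D$, and the left side is at most $B+g(t)-D\le B$.

Now consider the vectors whose control part lies in $O$. By Lemma \ref{block}(ii), those in $U(I^{(k)})$ have a decomposition of codimension at most $\operatorname{codim}O+d$. Sort the remaining ones by the first switch $W$ whose condition fails. Each earlier switch of positive level adds at most $1$ to the codimension, $W$ adds at most $2$, and the later switches are unrestricted. So these vectors have a decomposition of codimension at most $\operatorname{codim}O+d+1$.

It remains to treat the vectors whose control part is outside $\Gamma$. Apply Lemma \ref{block}(i) with $e=k$ and $j=2$ to every control block, and to $\{y_1,y_2,y_3\}$ if unit $2$ is present. Each product of parts has codimension at most $2\sum_tN_t\le B$, and it is either contained in $\Gamma$ or disjoint from $\Gamma$. This proves both upper bounds.

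\medskip\noindent{\bf Step 3: the lower bounds in (\ref{goal}).}
If $k>t_0$, then $k\in E(t^*)$ and $g(k)=g(t^*)$. By Theorem \ref{mono}, it is thus enough to treat $k=t\in[t_0]$.

Let $a=(t,\dots,t)$. Let $b$ agree with $a$ outside unit $t$. Inside unit $t$, let $b$ equal $1$ on $y_1,y_2,y_3$ if $t=2$, equal $1$ on the control blocks if $t\ge3$, and equal $0$ on all other variables. For a set $T$ of variables of unit $t$, we have $a^T\notin U(I^{(t)})$ if and only if $T$ contains some $C\in\mathcal C$ with $b(C)<t$. Inside unit $t$, the members of $\mathcal C$ with $b(C)<t$ are exactly the pairs in a control block and the sets of type (c).

We apply Proposition \ref{euler} to all blocks of unit $t$. We do so once with $X=U(I^{(t)})$ and $q=\spd(I^{(t)})$, and once with the complement of this set and $q'=\spd(S/I^{(t)})$. Call the resulting families $\mathcal Y$ and $\mathcal Y'$. The variables within a block are interchangeable. So, after renaming, $\mathcal Y'$ is the complement of $\mathcal Y$ in the power set of a nonempty set, and $\chi(\mathcal Y')=-\chi(\mathcal Y)$.

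Suppose that $t\ne2$. We take $L_0=\emptyset$, and the number of blocks is $m=B+g(t)$. The set $\{w_1,\dots,w_m\}$ contains a key of every class of the unit. Adding any $w_i'$ to it creates a pair in a control block or a set of type (c). Hence $\mathcal Y=\{\emptyset\}$. Since $\chi(\mathcal Y)=1$, we get $q-m\ge0$. Since $\chi(\mathcal Y')=-1$, some set of odd size has at most $q'-m$ elements, so $q'-m\ge1$.

Suppose that $t=2$. We take $L_0=\{y_1,y_2,y_3\}$, and the number of blocks is $m=B+g(2)-2$. Let $w_1'$ be the chosen element of $V'$. A set $T$ belongs to $\mathcal Y$ if and only if $w_1'\notin T$ and $T$ does not contain some $y_j$ together with a variable from a switch of a class $i\ne j$.

We compute $\chi(\mathcal Y)$ according to $A=T\cap L_0$. If $|A|\le1$, then $T\setminus A$ runs over all subsets of a nonempty set, and the contribution is zero. If $|A|\ge2$, then $T=A$. Therefore
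$$\chi(\mathcal Y)=3-1=2,\qquad\chi(\mathcal Y')=-2.$$
For $\mathcal Y$, the subfamily $\mathcal R$ must contain two sets of even size. At most one of them is empty, so $q-m\ge2$. For $\mathcal Y'$, it must contain two sets of odd size. The only one-element member of $\mathcal Y'$ is $\{w_1'\}$, so $q'-m\ge3$.

In both cases $q\ge B+g(t)$ and $q'\ge B+g(t)+1$. This proves (\ref{goal}).
\end{proof}

In particular, every non-increasing function occurs up to a constant. So does the function with values $1,1,0,1,0,0,0,\dots$, and hence neither Stanley depth function need be monotone. The theorem also gives the exact relation between the two indices.

\begin{cor}\label{pairs}
Let $t,s\ge1$. There is a squarefree monomial ideal with $\sdmin_s(I)=t$ and $\sdstab_s(I)=s$ if and only if either $s=t$, or $s>t$ and $s-1\notin E(t)$. The same holds for $S/I$. In particular,
$$\sdstab_s\le(\sdmin_s-1)^2+1$$
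in both cases, and equality is attained for every value of $\sdmin_s$.
\end{cor}

\begin{proof}
The limit is the minimum of the sequence, so by Theorem \ref{mono} it is attained at every exponent in $E(t)$. This gives necessity. Conversely, let $f$ be $0$ on $E(t)\cup\{k:k\ge s\}$ and $1$ elsewhere. Then $f$ satisfies Theorem \ref{main}(i), and the ideal in (iv) has the required indices. The last assertion follows from the properties of $E(t)$ listed in Section 2.
\end{proof}

\section{The largest index of sdepth stability}

In this section we bound the indices in terms of $n$. For a face $F$ of a polyhedron, $\lin F$ denotes the linear space parallel to $F$. For $Z\subseteq[n]$, we regard $\RR^Z$ as a coordinate subspace of $\RR^n$.

We first need decompositions that come from polyhedra. The proof uses parametric linear programming and the standard device of making cells half-open by a generic perturbation (see, for example, \cite{kv}).

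\begin{prop}\label{poly}
Let $P=\{a\in\RR^n_{\ge0}:y_j\cdot a\ge1\text{ for }1\le j\le r\}$, where $r\geq1$ and the $y_j$ are nonzero nonnegative vectors. If $U(J)=P\cap\NN^n$, then $\spd(J)\le\lambda(P)$ and $\spd(S/J)\le\lambda(P)+1$.
\end{prop}

\begin{proof}
Choose a positive vector $\gamma$ that is not orthogonal to any nonzero space $\lin F\cap\RR^Z$, where $F$ is a face of $P$. For $a\in P$, let $b$ minimize $\gamma\cdot b$ on the polytope $\{b\in P:b\le a\}$. Let $F$ be the face with $b\in\relint F$, and let $Z$ be the support of $a-b$.

The point $b$ can be moved in both directions along $\lin F\cap\RR^Z$, so this space is zero. Thus every minimizer is a vertex of the polytope, and the minimizer is unique. The face $F$ is bounded, since otherwise a unit vector $e_i$ is a recession direction of $F$ and $b-\varepsilon e_i$ is better than $b$. The cone of feasible directions at $b$ depends only on $(F,Z)$, and hence so does the optimality of $b$. It follows that $P$ is a disjoint union of finitely many cells $\relint F+\RR^Z_{>0}$, with $F$ bounded and $\lin F\cap\RR^Z=0$.

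Put $\nu(a)=\min_jy_j\cdot a$. On each cell, $y_j\cdot a$ is either always $1$ or always greater than $1$. So $\{a\ge0:\nu(a)=1\}$ is a union of cells. On such a cell, some $y_j$ equals $1$ on $F$ and vanishes on $\RR^Z$. Scaling by factors in $(0,1)$, we see that $\{a\ge0:0<\nu(a)<1\}$ is a disjoint union of cells $\relint F'+\RR^Z_{>0}$. Here $F'$ is the convex hull of $F$ and the origin, and $\lin F'\cap\RR^Z=0$.

Let $X$ be $P$ or $\RR^n_{\ge0}\setminus P$, with the corresponding family of cells. Choose a positive vector $\eta$ that is parallel to no cell of dimension less than $n$. A lattice point $a$ lies in $X$ if and only if some $n$-dimensional cell contains $a+\varepsilon\eta$ for all small $\varepsilon>0$. This cell is unique.

Fix an $n$-dimensional cell $\relint G+\RR^Z_{>0}$, and let $\pi$ be the projection to the coordinates outside $Z$. There are affine functions $\beta_i$ such that the cell is given by
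$$\pi(x)\in\pi(\relint G),\qquad x_i>\beta_i(\pi(x))\quad(i\in Z).$$
Since $G$ is bounded, the lattice points $a$ assigned to this cell have only finitely many projections $\pi(a)$. For each projection, the remaining conditions are lower bounds on the separate coordinates $a_i$ with $i\in Z$. So these points form finitely many disjoint orthants of codimension $n-|Z|=\dim G$. Finally, $\dim G\le\lambda(P)$ in the first case and $\dim G\le\lambda(P)+1$ in the second.
\end{proof}

The next proposition shows that these bounds are attained from an explicit exponent on. As for depth in \cite{hktt}, the main term of the threshold comes from a determinant estimate.

\begin{prop}\label{eff}
Let $I\subset S$ be a nonzero proper squarefree monomial ideal. If
$$k\ge32\,n^5(3/2)^n(n+2)^{(n+2)/2},$$
then $\sdepth(S/I^{(k)})=\sdepth(I^{(k)})-1=n-\ell_s(I)$.
\end{prop}

\begin{proof}
Put $P=P(I)$, $\lambda=\lambda(P)=\ell_s(I)-1$ and $U=U(I^{(k)})$. By Proposition \ref{poly}, applied to $kP$, it suffices to show that $\spd(I^{(k)})\ge\lambda$ and $\spd(S/I^{(k)})\ge\lambda+1$. This is clear for $\lambda=0$, so let $\lambda\ge1$ and hence $n\ge2$. Suppose, to the contrary, that $X=U$ has a decomposition of codimension at most $\lambda-1$, or that $X=\NN^n\setminus U$ has one of codimension at most $\lambda$.

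Let $F$ be a bounded face of dimension $\lambda$. Call a defining inequality of $P$ \emph{tight} if it is an equality on $F$. Maximize $\delta\ge0$ over the pairs $(p,\delta)$ such that $p\in F$ and every non-tight inequality has slack at least $\delta$ at $p$. This linear program is bounded and has a positive optimum, attained at a vertex. By Cramer's rule, $1/\delta$ is at most the absolute value of a determinant of order $n+1$ with entries $0$ and $1$. Hadamard's bound for such determinants is $(n+2)^{(n+2)/2}2^{-n-1}$. Hence
$$k\delta\ge64\,n^53^n.$$

Since $F$ is bounded, every coordinate occurs in a tight inequality. Choose one such inequality for each coordinate, and let $y$ be the sum of their coefficient vectors. Then $1\le y_i\le n$, and $y$ attains its minimum over $P$ at every point of $F$. Set
$$K(H)=\{x\in kP:y\cdot(x-kp)\le H\},\qquad K=K(n^3).$$
These are $n$-dimensional polytopes for $H>0$. By convexity,
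$$\vol K(n^3+2n^2)\le(1+2/n)^n\vol K<8\vol K.$$
Let $K'=(1-\frac1n)K+\frac1nkp$. Let $A\subseteq U$ be obtained by rounding up all coordinates of the points of $K'$. Then $|A|\ge\vol K'\ge\frac14\vol K$.

Put $h=2n^3$ and let $a\in A$. Since $y\cdot(a-kp)\le n^3+n^2<h$, no vector $a-he_i$ lies in $U$. Every non-tight inequality of $kP$ has slack at least $k\delta/n\ge nh$ at $a$. In particular, some $a_i$ is at least $h$. Writing $e_T=\sum_{i\in T}e_i$, we conclude that
$$\sum_{T\subseteq[n]}(-1)^{|T|}\,\mathbf 1_X(a-he_T)=\pm1.$$
So the same sum is nonzero for some orthant $O(u,Z)$ of the decomposition. For an orthant the sum factors over the coordinates. It follows that there is a set $T\subseteq[n]\setminus Z$ with
\begin{equation}\label{wit}
u_i=a_i-h\ \ (i\in T),\quad u_i=a_i\ \ (i\notin Z\cup T),\quad u_i\le a_i<u_i+h\ \ (i\in Z).
\end{equation}
Fix one such orthant for each $a$, and call $(Z,T)$ the \emph{type} of $a$. There are at most $3^n$ types.

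We claim that $\lin F\cap\RR^Z\ne0$. If $X=U$, this follows from $|Z|>n-\lambda$. Otherwise the orthant avoids $U$, so some $C\in\mathcal C$ satisfies $C\cap Z=\emptyset$ and $u(C)<k$. By (\ref{wit}) we have $a(C)<k+nh$, so the inequality of $C$ is tight. Thus $\lin F$ and $\RR^Z$ both lie in the hyperplane $x(C)=0$. Their dimensions add up to at least $n$, and the claim follows.

Fix a type that occurs, and let $A'$ be the set of points of this type. Choose $v\in\lin F\cap\RR^Z$ with $\|v\|_\infty=1$. Then $p+\tau v\in F$ for $|\tau|\le\delta/n$, so $K'+\sigma v\subseteq K$ for $|\sigma|\le k\delta/n^2$. Hence the sets
$$A'+[0,1)^n+jhv,\qquad j\in\mathbb Z,\quad|j|\le32\cdot3^n,$$
lie in $K+[0,2]^n\subseteq K(n^3+2n^2)$.

These sets are pairwise disjoint. Indeed, suppose that $x,x'\in A'+[0,1)^n$ agree outside $Z$. Two disjoint orthants with the same $Z$ must differ in a fixed coordinate. So, by (\ref{wit}), the same orthant was chosen for $\lfloor x\rfloor$ and $\lfloor x'\rfloor$, and therefore $\|x-x'\|_\infty<h$.

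Comparing volumes gives $32\cdot3^n|A'|<8\vol K$. Summing over all types, we get $|A|<\frac14\vol K$, a contradiction.
\end{proof}

We close by showing that the main term $n^{n/2}$ cannot be improved.

\begin{thm}\label{index}
There is an absolute constant $C$ with the following property. For every $n$, the maximum of each of
$$\sdmin_s(I),\quad\sdstab_s(I),\quad\sdmin_s(S/I),\quad\sdstab_s(S/I)$$
over all nonzero proper squarefree monomial ideals $I\subset\KK[x_1,\dots,x_n]$ lies between $C^{-n}n^{n/2}$ and $C^nn^{n/2}$.
\end{thm}

\begin{proof}
The upper bound follows from Proposition \ref{eff}. For the lower bound we may assume that $n$ is large. Put $N=n-4$ and $\omega=C_0^{-N}N^{N/2}$, and let $\mathcal A$ be the threshold function of Theorem \ref{av}. Negating an input only changes the sign of the corresponding weight. So we may assume that there are a positive vector $\alpha$ and a number $0<\theta<\alpha([N])$ such that $\alpha(A)>\theta$ for $A\in\mathcal A$ and $\alpha(A)<\theta$ for $A\notin\mathcal A$.

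Index the variables by $[N]\cup\{u,v,y,y'\}$. Let $I$ be defined by the sets
$$C_1=[N]\cup\{u\},\qquad C_2=\{v,y,y'\},$$
together with $A\cup\{y'\}$ for $A\in\mathcal A$, and $([N]\setminus A)\cup\{y\}$ for $A\notin\mathcal A$.

Consider the vector that equals $\alpha$ on $[N]$ and has the values $\varepsilon$, $\varepsilon$, $\theta$, $\alpha([N])-\theta$ at $u,v,y,y'$. For small $\varepsilon>0$, a multiple of it lies in $P(I)$ and satisfies exactly the inequalities of $C_1$ and $C_2$ with equality. These two sets cover all variables, so $P(I)$ has a bounded face of dimension $n-2$. By Proposition \ref{eff}, the limits of $\spd(I^{(k)})$ and $\spd(S/I^{(k)})$ are at least $n-2$ and $n-1$, respectively.

Let $P_k$ be obtained from $kP(I)$ by replacing the inequalities of $C_1$ and $C_2$ with $a(C_1)\ge k-\frac12$ and $a(C_2)\ge k-\frac12$. Then $P_k\cap\NN^n=U(I^{(k)})$.

Suppose that $\lambda(P_k)\ge n-2$. A bounded face of codimension at most two is cut out by at most two defining inequalities, whose supports must cover all variables. Considering $u$ and $v$, we see that these are the inequalities of $C_1$ and $C_2$. So some $a\in P_k$ satisfies $a(C_1)=a(C_2)=k-\frac12$. The other inequalities then give
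$$a(A)\ge a_y+\tfrac12\quad(A\in\mathcal A),\qquad a(A)\le a_y-\tfrac12\quad(A\notin\mathcal A).$$
Hence the integers $\lfloor(N+1)a_i\rfloor$, for $i\in[N]$, realize $\mathcal A$. They lie between $0$ and $(N+1)k$, so $k\ge\omega/(N+1)$.

Thus $\lambda(P_k)\le n-3$ for every $k<\omega/(N+1)$. For these $k$, Proposition \ref{poly} gives $\spd(I^{(k)})\le n-3$ and $\spd(S/I^{(k)})\le n-2$, so neither sequence has reached its limit. All four indices of $I$ are therefore at least $\omega/(N+1)$, which is at least $C^{-n}n^{n/2}$ for a suitable constant $C$.
\end{proof}

\end{document}
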